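\documentclass[12pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[The radial period function in galactic dynamics]{Monotonicity of the radial period function for\\ polytropes and King models in galactic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Had\v zi\'c, Rein and Straub, and independently Kunze, related the linearized dynamics of a spherical galaxy to the radial period
\[
T(E,L)=2\int_{r_-}^{r_+}\frac{dr}{\sqrt{2E-2U(r)-L/r^2}}
\]
of its stars. Numerical experiments indicate that $T$ increases with the energy $E$ for the classical isotropic steady states of the Vlasov--Poisson system. We prove that $\partial_ET>0$ on the phase space support of every isotropic polytrope and every King model, with no smallness assumption. For the anisotropic versions of these models with a factor $L^\ell$, we show that this property holds if and only if $\ell\le0$. We also show that it can fail for an isotropic steady state which is strictly decreasing in $E$. As applications, we obtain a phase mixing estimate and a finiteness result for oscillating modes.
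\end{abstract}

\maketitle

\section{Introduction}

A galaxy or a star cluster is classically described by the gravitational Vlasov--Poisson system
\[
\partial_tf+v\cdot\nabla_xf-\nabla U\cdot\nabla_vf=0,\qquad \Delta U=4\pi\rho,\qquad \rho=\int_{\mathbb R^3}f\,dv,
\]
see the book \cite{BT}. Write $r=|x|$, $E=\frac12|v|^2+U(r)$ and $L=|x\times v|^2$. The standard spherical steady states have the form
\begin{equation}\label{1.1}
f_0=\varphi(E_0-E)L^{\ell},\qquad \ell>-\tfrac12,
\end{equation}
where $\varphi$ is locally integrable, zero on $(-\infty,0]$, and smooth and positive on $(0,\infty)$. The state is \emph{isotropic} if $\ell=0$. In terms of $y=E_0-U$, its density is
\[
\rho=r^{2\ell}g(y),\qquad g(y)=c_\ell\int_0^{\infty}\varphi(\eta)(y-\eta)_+^{\ell+\frac12}\,d\eta,
\]
with a constant $c_\ell>0$. On $(0,\infty)$ the function $g$ is smooth and $g,g'>0$. Each $y_0>0$ determines a steady state through
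\begin{equation}\label{1.2}
y'=-\frac{M}{r^2},\qquad M(r)=4\pi\int_0^r\tau^2\rho(\tau)\,d\tau,\qquad y(0)=y_0,
\end{equation}
see \cite{BFH,RR}. Its radius is $R=\sup\{r:y(r)>0\}\in(0,\infty]$, and $y\to0$ as $r\to R$.

The main examples are the \emph{polytropes} and the \emph{lowered isothermal models}, given for $k>-1$ by
\begin{equation}\label{1.3}
\varphi(\eta)=\eta^k\qquad\text{and}\qquad \varphi(\eta)=\sum_{j=0}^\infty\frac{\eta^{k+j}}{\Gamma(k+j+1)},
\end{equation}
respectively. The second family contains the \emph{King model} $\varphi=e^\eta-1$ for $k=1$, and the Woolley and Wilson models for $k=0$ and $k=2$. Isotropic polytropes with $k<\frac72$ and King models have finite radius.

The orbits in $\{f_0>0\}$ which are neither radial nor circular are labelled by
\[
\Omega=\{(E,L):\ U(0)<E<E_0,\ 0<L<L_E\},\qquad L_E=\max_r\,2r^2(E-U(r)).
\]
On such an orbit, $r$ oscillates between two turning points $r_-<r_+$ with period
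\begin{equation}\label{1.4}
T(E,L)=2\int_{r_-}^{r_+}\frac{dr}{\sqrt{2E-2U(r)-L/r^2}}.
\end{equation}
Had\v zi\'c, Rein and Straub \cite{HRS} and Kunze \cite{Kun} proved that the range of $T$ determines the essential spectrum of the linearized system. The non-degeneracy of $T$ is the mechanism behind phase mixing and gravitational Landau damping, see \cite{CL,HRSS,HS,RS}. This leads to the following problem, which is discussed in \cite{HRS,Kun,Str}.

\begin{prob}[The monotonicity problem for the radial period]\label{prob}
For which steady states \eqref{1.1} is $\partial_ET>0$ on $\Omega$? In particular, is this true for the isotropic polytropes and the King models?
\end{prob}

Straub's numerical experiments \cite{Str} support an affirmative answer to the second question. The difficulty is that $U$ is known only through the nonlinear equation \eqref{1.2}. The closest rigorous results concern two modified settings.

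\begin{thm}[\cite{HRS,HRSS}]\label{Thm1.1}
The period is strictly increasing in the energy
\begin{enumerate}
\item for the plane-symmetric analogues of the polytropes and King models;
\item for polytropic shells of sufficiently small amplitude around a fixed point mass, in which all stars have the same value of $L$.
\end{enumerate}
\end{thm}

There is no centrifugal term in the first setting, and the second is a perturbation of the Kepler problem. To our knowledge, Problem \ref{prob} has remained open for the compactly supported isotropic polytropes and for the King models in $\mathbb R^3$.

We answer it for all the models \eqref{1.3}. Define the local polytropic index $n(y)=yg'(y)/g(y)$, and consider the condition
\begin{equation}\label{H}
gg''\le (g')^2\ \text{ on }(0,\infty),\qquad\text{and}\qquad n'(y)\ge0\ \text{ whenever }n(y)>5. \tag{H}
\end{equation}

\begin{thm}\label{Thm1.2}
Both families \eqref{1.3} satisfy \eqref{H} for all $k>-1$ and $\ell>-\frac12$. For any steady state \eqref{1.1} satisfying \eqref{H}, with any $y_0>0$, the following statements hold.
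\begin{enumerate}[(i)]
\item If $\ell\le0$, then $\partial_ET>0$ on $\Omega$.
\item If $\ell=0$, $R<\infty$ and $g\in C^1(\mathbb R)$, then $T$ and $\partial_ET$ extend to positive continuous functions on the compact set $\overline\Omega$.
\end{enumerate}
In particular, $\inf_\Omega\partial_ET>0$ for every isotropic polytrope with $-\frac12<k<\frac72$ and for every King model.
\end{thm}

The same method applies to models which are specified by their density.

\begin{thm}\label{Thm1.3}
Let $\rho(r)$ be smooth and positive on $(0,\infty)$, with locally finite mass $M(r)$, and let $U'=M/r^2$. Suppose that the slope $\gamma=-r\rho'/\rho$ is nondecreasing and $0<\gamma\le7$. Then $\partial_ET(E,L)>0$ whenever $U(0+)<E<U(\infty)$ and $0<L<L_E$.
\end{thm}

This covers the Plummer, Hernquist, Jaffe and Navarro--Frenk--White profiles. In the opposite direction, neither $\ell\le0$ nor \eqref{H} can be dropped from Theorem \ref{Thm1.2} (i).

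\begin{thm}\label{Thm1.4}
The derivative $\partial_ET$ is negative somewhere in $\Omega$
\begin{enumerate}[(i)]
\item for every steady state \eqref{1.1} with $\ell>0$;
\item for some isotropic steady state of finite radius with $\varphi\in C^\infty([0,\infty))$, $\varphi(0)=0$ and $\varphi'>0$.
\end{enumerate}
\end{thm}

Thus for the models \eqref{1.3} the answer to Problem \ref{prob} is affirmative exactly when $\ell\le0$, while Antonov's stability condition $\varphi'>0$ alone does not imply monotonicity.

We give two consequences of the uniform bound. Let $\Sigma=\{(x,v):E<E_0\}$, let $\mathcal D=v\cdot\nabla_x-\nabla U\cdot\nabla_v$, and let $\Phi_t$ be the flow of $\mathcal D$. We write $\overline F$ for the time average of $F$ along this flow. When $\ell=0$, $\varphi(0+)=0$ and $\varphi'>0$, the odd-in-$v$ part of a spherically symmetric linear perturbation solves $\partial_t^2F+\mathcal AF=0$. The \emph{Antonov operator} $\mathcal A$ acts on the odd, spherically symmetric functions in $L^2(\Sigma,dx\,dv/\varphi'(E_0-E))$, and its quadratic form is
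\begin{equation}\label{1.5}
\int_\Sigma\frac{|\mathcal DF|^2}{\varphi'(E_0-E)}\,dx\,dv-4\pi\int_{\mathbb R^3}|\mathsf j_F|^2\,dx,\qquad \mathsf j_F=\int \frac{x\cdot v}{r}\,F\,dv.
\end{equation}
Put $\omega_*=2\pi/\sup_\Omega T$. The number $\omega_*^2$ is identified in \cite{HRS,Kun} as the bottom of the essential spectrum, and the eigenvalues below it are undamped pulsations of the galaxy.

\begin{cor}\label{Cor1.5}
Let the steady state be as in Theorem \ref{Thm1.2} (ii).
\begin{enumerate}[(i)]
\item There is a constant $C$ such that all real spherically symmetric $F,G$ satisfy
\[
\int_{\mathbb R}\Big|\int_\Sigma(F\circ\Phi_{-t}-\overline F)\,G\,dx\,dv\Big|^2dt\le C\|F\|_{L^2(\Sigma)}^2\|G\|_{L^\infty(\Sigma)}^2.
\]
\item If $\varphi(0+)=0$, $\varphi'>0$ and $\int_0^1\varphi'(\eta)\eta^{-1}d\eta<\infty$, then $\mathcal A$ has only finitely many eigenvalues below $\omega_*^2$, counted with multiplicity. This applies to all isotropic polytropes with $1<k<\frac72$.
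\end{enumerate}
\end{cor}

\begin{rem}
Part (i) concerns transport in the fixed potential $U$. We do not exclude embedded eigenvalues of $\mathcal A$, so damping for the full linearized system is not claimed. The counting argument in part (ii) is a Birman--Schwinger trace bound of the kind used in \cite{Kun,MRV}. The new input is the lower bound on $\partial_ET$.
\end{rem}

Our use of the turning points follows the work of Li and Wan \cite{LW} on the horospherical Minkowski problem, which builds on Andrews \cite{And}. Their first integral has the form of a radial equation in a central field. They do not differentiate its period in the energy. Instead they parametrize it by the turning points, pass to a suitable power of the variable, and find other directions in parameter space along which the integrand is pointwise monotone. Here the turning points handle the radial orbits. For the other orbits, we pass to $r^4$ and vary $L$ at fixed $E$, which resembles their last two steps. After this change, the criterion of Schaaf \cite{Sch} becomes an algebraic inequality in the scale-invariant variables of \eqref{1.2}, which can be checked without knowing the solution.

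Section \ref{sec:2} rewrites $T$ and introduces an auxiliary period function $\Theta$ with $\partial_ET=-\partial_L\Theta$. Section \ref{sec:3} treats circular and radial orbits, and Section \ref{sec:4} gives a criterion for the monotonicity of $\Theta$. Theorem \ref{Thm1.2} is proved in Section \ref{sec:5}, and the remaining results in Section \ref{sec:6}.

\section{The period function}\label{sec:2}

In Sections \ref{sec:2}--\ref{sec:4}, $\rho$ is any density of locally finite mass which is smooth and positive on $(0,R)$ and zero for $r>R$, and $U'=M/r^2$. We call $E$ \emph{admissible} if $E=U(r_E)$ for some finite $r_E\in(0,R]$. For a steady state \eqref{1.1}, every $E\in(U(0),E_0)$ is admissible, and so is $E_0$ when $R<\infty$.

Following H\'enon \cite{Hen}, set
\[
s=r^2,\qquad Y(s)=2sU(\sqrt s),\qquad A(s)=Y''(s).
\]
Then $Y(0+)=0$ and
\begin{equation}\label{2.1}
Y'=2U+\frac Mr,\qquad A=\frac12\Big(\frac M{r^3}+4\pi\rho\Big)>0.
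\end{equation}
For admissible $E$, the function $2Es-Y(s)$ is strictly concave and vanishes at $0$ and $r_E^2$. It attains its maximum $L_E$ at the point $s_c\in(0,r_E^2)$ where $Y'(s_c)=2E$. Hence
\begin{equation}\label{2.2}
\frac{dL_E}{dE}=2s_c,\qquad \frac{ds_c}{dE}=\frac2{A(s_c)}.
\end{equation}
For $0<L<L_E$, the function $P(s)=2Es-L-Y(s)$ has two simple zeros $s_\pm=r_\pm^2$ in $(0,r_E^2)$, and \eqref{1.4} becomes
\begin{equation}\label{2.3}
T=\int_{s_-}^{s_+}\frac{ds}{\sqrt{P(s)}}.
\end{equation}

As in \cite{LW}, we first eliminate the two parameters in favour of the turning points.

\begin{lem}\label{Lem2.1}
Let $s(\tau)=\frac{1-\tau}2s_-+\frac{1+\tau}2s_+$ and $\triangle=\{\lambda_1,\lambda_2\ge0,\ \lambda_1+\lambda_2\le1\}$. Then
\begin{equation}\label{2.4}
T=\int_{-1}^1\frac{d\tau}{\sqrt{(1-\tau^2)J}},\qquad
J=\int_\triangle A\big(\lambda_1s_-+\lambda_2s_++(1-\lambda_1-\lambda_2)s(\tau)\big)\,d\lambda.
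\end{equation}
In particular, if $A'<0$ on $(s_-,s_+)$, then $\partial T/\partial s_->0$ and $\partial T/\partial s_+>0$.
\end{lem}

\begin{proof}
The affine function $2Es-L$ interpolates $Y$ at $s_\pm$. Therefore
\[
P(s)=(s-s_-)(s_+-s)\,Y[s_-,s,s_+],
\]
where the last factor is the second divided difference of $Y$. At $s=s(\tau)$ it equals $J$, by the Hermite--Genocchi formula. This gives \eqref{2.4}. If $A'<0$, then $\partial J/\partial s_\pm<0$ for every $\tau$.
\end{proof}

Next, put $z=s^2=r^4$, and define
\begin{equation}\label{2.5}
\Theta(E,L)=\int_{s_-^2}^{s_+^2}\frac{dz}{\sqrt{L_E-L-V(z)}},\qquad V(z)=Y(\sqrt z)-2E\sqrt z+L_E.
\end{equation}
Up to a constant factor, $\Theta$ is the period in the potential well $V$ at the energy $L_E-L$.

\begin{lem}\label{Lem2.2}
If $E$ is admissible and $0<L<L_E$, then $\partial_ET=-\partial_L\Theta$.
\end{lem}

\begin{proof}
Let $\mathcal S=2\int_{s_-}^{s_+}\sqrt P\,ds$. The substitution of Lemma \ref{Lem2.1} shows that $\mathcal S$ is smooth near $(E,L)$. Since $P(s_\pm)=0$, we have
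\[
\partial_L\mathcal S=-T,\qquad \partial_E\mathcal S=\int_{s_-}^{s_+}\frac{2s\,ds}{\sqrt P}=\Theta.
\]
The lemma is the equality of the mixed derivatives of $\mathcal S$.
\end{proof}

We shall need two derivatives of $A$. Write $D=r\frac{d}{dr}=2s\frac d{ds}$ and
\[
\mu=\frac M{r^3},\qquad u=\frac{4\pi r^3\rho}{M},\qquad \gamma=-\frac{D\rho}{\rho},
\]
and set
\begin{equation}\label{2.6}
B=3+(\gamma-1)u,\qquad K=3(3-u)+u\,(7\gamma-\gamma^2+D\gamma).
\end{equation}

\begin{lem}\label{Lem2.3}
For $0<r<R$ we have
\begin{equation}\label{2.7}
A=\frac{\mu(1+u)}2,\qquad A'=-\frac{\mu B}{4s},\qquad 4A'+sA''=-\frac{\mu K}{8s}.
\end{equation}
If $\gamma>0$ on $(0,R)$, then $0<u\le3$, $B>0$ and $A'<0$.
\end{lem}

\begin{proof}
We have $D\mu=(u-3)\mu$ and $D(u\mu)=-\gamma u\mu$. Together with \eqref{2.1}, this gives the first two identities, and also
\[
D(s^3\mu B)=s^3\mu\big[6B+3(u-3)-\gamma(\gamma-1)u+uD\gamma\big]=s^3\mu K.
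\]
Since $s^3\mu B=-4s^4A'$, the third identity follows. If $\rho$ is decreasing, then $M\ge\frac{4\pi}3r^3\rho$. Hence $u\le3$ and $B\ge\gamma u>0$.
\end{proof}

\section{Limiting values at circular and radial orbits}\label{sec:3}

\begin{thm}\label{Thm3.1}
Let $E$ be admissible. Then $T$ is smooth up to the curve $L=L_E$, and on this curve
\begin{equation}\label{3.1}
T=\pi\sqrt{\frac2A},\qquad
\frac{\partial_ET}{T}=\frac{5s(A')^2-3A(4A'+sA'')}{12A^3}=\frac{\mu^2\big(5B^2+3(1+u)K\big)}{192\,sA^3},
\end{equation}
where all functions are evaluated at $s=s_c$.
\end{thm}

\begin{proof}
Put $h=L_E-L$. Since $A(s_c)>0$, the equation $Y(s)-2Es+L_E=\xi^2$ has a solution $s=\psi(\xi,E)$ which is smooth near $\xi=0$ and increasing in $\xi$. Inverting the Taylor series gives
\[
\psi_\xi(0,E)=\sqrt{\frac2A},\qquad \psi_{\xi\xi\xi}(0,E)=\sqrt{\frac2A}\;\frac{5(A')^2-3AA''}{6A^3}.
\]
By \eqref{2.3},
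\[
T=\int_{-1}^1\frac{\psi_\xi(\sqrt h\,\tau,E)}{\sqrt{1-\tau^2}}\,d\tau
=\pi\sqrt{\frac2A}\Big(1+\frac{5(A')^2-3AA''}{24A^3}\,h+O(h^2)\Big).
\]
The integral is smooth in $(\sqrt h,E)$ and even in $\sqrt h$, so it is smooth in $(h,E)$ up to $h=0$. Differentiating at fixed $L$ and using \eqref{2.2}, we obtain at $h=0$
\[
\frac{\partial_ET}T=-\frac{A'}{A^2}+s\,\frac{5(A')^2-3AA''}{12A^3}.
\]
This and \eqref{2.7} prove \eqref{3.1}.
\end{proof}

\begin{thm}\label{Thm3.2}
Consider a steady state \eqref{1.1} with $\ell=0$, $R<\infty$ and $g\in C^1(\mathbb R)$. Then $T$ and $\partial_ET$ extend continuously to $\overline\Omega$. Moreover, $T>0$ on $\overline\Omega$, and $\partial_ET>0$ on $\overline\Omega\cap\{L=0\}$.
\end{thm}

\begin{proof}
By elliptic regularity, $U$ is a smooth radial function on $\{|x|<R\}$. Hence $Y$ is smooth on $[0,R^2)$, and we extend it smoothly to some interval $(-\delta,R^2)$, keeping $A>0$. Since $\rho=g(y)$ is $C^1$ across $r=R$, \eqref{2.1} shows that $Y\in C^3(-\delta,\infty)$.

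Near the center, $\rho=\rho(0)+\rho_1s+O(s^2)$ with $\rho_1=-\frac{2\pi}3\rho(0)g'(y_0)<0$. Thus \eqref{2.1} gives $A'(0)=\frac{12\pi}5\rho_1<0$. Together with Lemma \ref{Lem2.3}, this shows that $A'<0$ on $[0,R^2)$.

We have $\overline\Omega=\{U(0)\le E\le E_0,\ 0\le L\le L_E\}$. Near a point with $L<L_E$, the zeros $s_\pm$ are simple, so \eqref{2.4} defines a positive $C^1$ function of $(E,L)$. At a point with $L=L_E$ we have $s_c\in[0,R^2)$, where the extended function $Y$ is smooth. The proof of Theorem \ref{Thm3.1} therefore applies, even if $s_c=0$. This proves the continuity, and that $T>0$.

If $L=0$ and $E>U(0)$, then $s_-=0$ and $s_+=r_E^2$. Only $s_+$ moves with $E$, and $\partial_Es_+>0$. Hence $\partial_ET>0$ by Lemma \ref{Lem2.1}. At the remaining point $(U(0),0)$ we have $s_c=0$, and $\partial_ET=-TA'(0)/A(0)^2>0$.
\end{proof}

\section{Monotonicity of $\Theta(E,L)$}\label{sec:4}

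\subsection{Monotonicity of the integrand}

The next lemma is a form of Schaaf's criterion \cite{Sch}. We include a short proof, based on the function $V/(V')^2$ used by Chicone \cite{Chi}.

\begin{lem}\label{Lem4.1}
Let $V$ be smooth on an open interval $I$. Suppose that $V(z_c)=0$ for some $z_c\in I$, and that $(z-z_c)V'(z)>0$ for $z\ne z_c$. Assume that $I_+=\{V''>0\}$ equals $I\cap(-\infty,z_1)$ for some $z_1>z_c$, and that
\[
S:=5(V''')^2-3V''V''''>0\quad\text{on }I_+.
\]
Then $\int_{\{V<h\}}(h-V)^{-1/2}dz$ has a positive derivative at every $h>0$ for which $\{V\le h\}$ is compact in $I$.
\end{lem}

\begin{proof}
The function $V/(V')^2$ extends smoothly across $z_c$. Put
\[
H=\Big(\frac V{(V')^2}\Big)'=\frac1{V'}-\frac{2VV''}{(V')^3},\qquad Q=3(V'')^2-V'V'''.
\]
We claim that
\begin{equation}\label{4.1}
(z-z_c)\big(H(z)-H(z_c)\big)>0\qquad\text{for }z\ne z_c.
\end{equation}
On $I_+$ we have
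\[
\big(Q\,(V'')^{-5/3}\big)'=\tfrac13V'S\,(V'')^{-8/3}.
\]
So $Q(V'')^{-5/3}$ is smallest at $z_c$, where it is positive. Thus $Q>0$ on $I_+$. Next,
\[
\Big(2V-\frac{3(V')^2V''}{Q}\Big)'=\frac{(V')^3S}{Q^2}.
\]
The function in parentheses vanishes at $z_c$, so it is positive elsewhere on $I_+$. Hence
\[
H'=\frac{2VQ-3(V')^2V''}{(V')^4}>0\qquad\text{on }I_+\setminus\{z_c\},
\]
which gives \eqref{4.1} on $I_+$. On $I\cap[z_1,\infty)$ we have $V''\le0$ and $V'>0$, so there
\[
H(z)\ge\frac1{V'(z)}\ge\frac1{V'(z_1)}=H(z_1)>H(z_c).
\]
This proves \eqref{4.1}.

Let $z=\zeta(\xi)$ be the smooth increasing solution of $V(z)=\xi^2$. From $(\zeta')^2=4V/(V')^2$ we get $\zeta''=2H(\zeta)$. Since odd terms integrate to zero,
\[
\int_{\{V<h\}}\frac{dz}{\sqrt{h-V}}=\int_{-1}^1\frac{\zeta'(\sqrt h\,\tau)-2H(z_c)\sqrt h\,\tau}{\sqrt{1-\tau^2}}\,d\tau.
\]
The $h$-derivative of the numerator is $h^{-1/2}\tau\,[H(\zeta(\sqrt h\,\tau))-H(z_c)]$. By \eqref{4.1}, it is positive for every $\tau\neq0$.
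\end{proof}

\subsection{Monotonicity in $L$}

For admissible $E$, define
\begin{equation}\label{4.2}
Z=u-1+\frac{4r(E-U)}{M},\qquad 0<r<r_E.
\end{equation}
At $s=s_c$ we have $E-U=M/(2r)$, and so $Z=1+u$.

\begin{thm}\label{Thm4.2}
Let $\gamma>0$ on $(0,R)$, and let $E$ be admissible. Suppose that
\begin{equation}\label{4.3}
5B^2+3KZ>0\qquad\text{at every }r\in(0,r_E)\text{ with }Z>0.
\end{equation}
Then $\partial_ET=-\partial_L\Theta>0$ for $0<L<L_E$.
\end{thm}

\begin{proof}
We apply Lemma \ref{Lem4.1} to the function $V$ in \eqref{2.5}, with $I=(0,r_E^4)$ and $z_c=s_c^2$. By \eqref{2.1} and \eqref{4.2}, the function $N=sA-Y'+2E$ satisfies
\[
N=\tfrac12s\mu Z,\qquad \frac{dN}{ds}=sA'<0.
\]
Using $\frac d{dz}=\frac1{2s}\frac d{ds}$, we compute
\[
V'=\frac{Y'-2E}{2s},\quad V''=\frac N{4s^3},\quad V'''=\frac{s^2A'-3N}{8s^5},\quad V''''=\frac{s^3A''-6s^2A'+15N}{16s^7}.
\]
Thus $V'$ has the sign of $z-z_c$. Since $N$ is decreasing and positive at $s_c$, the set $\{V''>0\}=\{Z>0\}$ has the required form. Finally, by \eqref{2.7},
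\[
S=\frac{5s^2(A')^2-3N(4A'+sA'')}{64s^8}=\frac{\mu^2\,(5B^2+3KZ)}{1024\,s^8},
\]
which is positive on this set. Hence $\Theta$ has a positive derivative in $h=L_E-L$, and Lemma \ref{Lem2.2} finishes the proof.
\end{proof}

\begin{rem}
For a polytrope with $1<n<2$, the function $K$ tends to $-\infty$ as $r\to R$. However, $Z<0$ near $r=R$, so \eqref{4.3} imposes no condition there. In the variable $r^4$, the singular surface of the galaxy lies in the concave part of the well.
\end{rem}

\section{Proof of Theorem \ref{Thm1.2}}\label{sec:5}

\subsection{The classical models}

Put $a=k+\ell+\frac32>0$. For a polytrope, $g$ is a multiple of $y^a$, and \eqref{H} is clear. For a lowered isothermal model, termwise integration gives, up to a positive factor,
\[
g(y)=\sum_{j=0}^\infty\frac{y^{a+j}}{\Gamma(a+j+1)},\qquad\text{so that}\qquad
\frac{g'}g=1+\Big(\sum_{j=0}^\infty\frac{\Gamma(a)\,y^{j+1}}{\Gamma(a+j+1)}\Big)^{-1}.
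\]
Thus $g'/g$ is decreasing. Moreover, $n(y)$ is the mean of $a+j$ with weights proportional to the terms of the first series, and $yn'(y)$ is the corresponding variance. Hence $n'\ge0$, and \eqref{H} holds.

\subsection{The key inequality}

Now assume \eqref{H} and $-\frac12<\ell\le0$. Put
\[
b=-2\ell\in[0,1),\qquad \sigma=\frac Mr\,\frac{g'(y)}{g(y)}=\frac{Mn}{ry}>0,\qquad q=\frac{gg''}{(g')^2}\le1.
\]
From \eqref{1.2} we obtain $\gamma=b+\sigma>0$ and
\begin{equation}\label{5.1}
Du=u(3-b-\sigma-u),\qquad D\sigma=\sigma\big(u-1+(1-q)\sigma\big).
\end{equation}
Substituting in \eqref{2.6} gives
\begin{equation}\label{5.2}
B=3+(\sigma+b-1)u,\qquad K=3(3-u)+b(7-b)u+\sigma u\,(6-2b+u-q\sigma).
\end{equation}

The next lemma says that $n$ and $\sigma$ cannot both be large. Its proof is a Pohozaev-type comparison with the polytrope of critical index $5-2b$.

\begin{lem}\label{Lem5.1}
If $0<r_1<R$ and $n(y(r_1))>5$, then $\sigma(r_1)<5-2b$.
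\end{lem}

\begin{proof}
Let $m=5-2b$. By \eqref{H}, we have $n>5$ and $n'\ge0$ for all $y\ge y(r_1)$. Since $y$ decreases in $r$, on $(0,r_1]$ we get
\[
1-q=\Big(\frac g{g'}\Big)'=\Big(\frac yn\Big)'\le\frac1n<\frac1m.
\]
Set $X=\frac u{3-b}+\frac\sigma m-1$. Using \eqref{5.1} and $m=2(3-b)-1$, we find
\[
DX=\Big(\frac\sigma m-u\Big)X+\frac{\sigma^2}m\Big(1-q-\frac1m\Big)\le\Big(\frac\sigma m-u\Big)X.
\]
As $r\to0$, we have $\sigma=O(r^{2-b})$ and $M\to0$, while $X$ stays bounded. Since $DM=uM$, the function
\[
M(r)X(r)\exp\Big(-\int_0^r\frac{\sigma(\tau)}{m\tau}\,d\tau\Big)
\]
is nonincreasing on $(0,r_1]$ and tends to $0$ at the origin. Hence $X(r_1)\le0$, and so $\sigma(r_1)<m$.
\end{proof}

\begin{lem}\label{Lem5.2}
Condition \eqref{4.3} holds for every admissible $E$.
\end{lem}

\begin{proof}
Fix $r\in(0,r_E)$ with $Z>0$. Put $p=\sigma u>0$ and $d=6-2b\in(4,6]$. Since $u\le3$ and $q\le1$, \eqref{5.2} gives
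\[
K\ge p\,(d-\sigma).
\]
If $\sigma\le d$, then $K\ge0$, and we are done because $B>0$.

Suppose that $\sigma>d$. Then $n\le5$ by Lemma \ref{Lem5.1}. Since $E\le E_0$, we have $E-U\le y$, and therefore
\[
0<Z\le u-1+\frac{4n}\sigma\le u-1+\frac{20}\sigma.
\]
Now $(\sigma-d)u\le p$, and
\[
(\sigma-d)\Big(\frac{20}\sigma-1\Big)=20+d-\sigma-\frac{20d}\sigma\le\big(\sqrt{20}-\sqrt d\big)^2<7.
\]
Hence $KZ\ge-p(\sigma-d)Z\ge-p(p+7)$. On the other hand, $\sigma>6-2b\ge6(1-b)$ gives $B\ge3+\frac56p$. Consequently,
\[
5B^2+3KZ\ge5\Big(3+\frac56p\Big)^2-3p(p+7)=45+4p+\frac{17}{36}p^2>0.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

By Lemma \ref{Lem5.2} and Theorem \ref{Thm4.2}, we have $\partial_ET>0$ whenever $E$ is admissible and $0<L<L_E$. This proves (i).

In the setting of (ii), the energy $E_0$ is admissible, so the previous statement includes the edge $E=E_0$, $0<L<L_{E_0}$. On the curve $L=L_E$ with $E>U(0)$, we apply Lemma \ref{Lem5.2} at $s=s_c$, where $Z=1+u$. Then \eqref{3.1} gives $\partial_ET>0$. Theorem \ref{Thm3.2} covers the edge $L=0$, and provides the continuous extensions and the positivity of $T$. This proves (ii).

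Finally, $g\in C^1(\mathbb R)$ for the isotropic models \eqref{1.3} with $k>-\frac12$, because then $a>1$. This gives the last assertion. \qed

\section{Proofs of Theorem \ref{Thm1.3}, Theorem \ref{Thm1.4} and Corollary \ref{Cor1.5}}\label{sec:6}

\subsection{Proof of Theorem \ref{Thm1.3}}

Lemma \ref{Lem2.3} gives $u\le3$ and $B>0$. Since $0<\gamma\le7$ and $D\gamma\ge0$, \eqref{2.6} gives $K\ge0$. So \eqref{4.3} holds, and Theorem \ref{Thm4.2} applies. \qed

\subsection{Proof of Theorem \ref{Thm1.4}}

(i) Fix $E_2\in(U(0),E_0)$. The concave function $P$ lies above the piecewise linear function which agrees with it at $s_-$, $s_c$ and $s_+$. Hence \eqref{2.3} gives
\[
T(E_2,L)\le\frac{2(s_+-s_-)}{\sqrt{L_{E_2}-L}}\le \frac{2r_{E_2}^2}{\sqrt{L_{E_2}/2}}=:C_2\qquad\text{for }0<L\le\tfrac12L_{E_2}.
\]
Since $\ell>0$, \eqref{2.1} shows that $A(s)\to0$ as $s\to0$. By \eqref{2.4}, there is then $E_1\in(U(0),E_2)$ such that $T(E_1,L)>C_2$ for all $0<L<L_{E_1}$. For small $L>0$, the segment $[E_1,E_2]\times\{L\}$ lies in $\Omega$, and $T(E_1,L)>T(E_2,L)$. So $\partial_ET<0$ somewhere on this segment.

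(ii) Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Take $\ell=0$, $y_0=\frac32$ and
\[
\varphi_\delta(\eta)=\eta+\chi\Big(\frac{\eta-1}\delta\Big),\qquad \eta\ge0,\quad 0<\delta<1.
\]
The radius is finite. Otherwise $-y'\ge\frac{4\pi}3rg_\delta(y)\ge cry^{5/2}$ would give $y=O(r^{-4/3})$, whereas $y(r)\ge\int_r^\infty M\tau^{-2}d\tau\ge M(1)/r$ for $r\ge1$.

Consider the radii at which $1\le y\le\frac54$. Since $\mu$ is decreasing,
\[
\frac M{2r}\le\int_0^r\mu(\tau)\tau\,d\tau=y_0-y<y.
\]
So the circular orbit at such a radius has energy $U+M/(2r)<E_0$. On $[1,\frac32]$, both $g_\delta$ and $g_\delta'$ lie between positive constants independent of $\delta$. As $\frac14\le y_0-y\le\frac12$, the same is true of $r$, $M$, $u$ and $\sigma$ at these radii.

As $\delta\to0$, the functions $g_\delta'$ converge locally uniformly to $c_1y^{3/2}+c_2(y-1)_+^{1/2}$ with $c_1,c_2>0$. This limit has right derivative $+\infty$ at $y=1$. Hence $\max_{[1,5/4]}g_\delta''\to\infty$, and so $\max_{[1,5/4]}q\to\infty$. The identities \eqref{5.2} do not use \eqref{H}. They show that, for small $\delta$, we have $5B^2+3(1+u)K<0$ at one of these radii. By Theorem \ref{Thm3.1}, $\partial_ET<0$ at the corresponding circular orbit, and therefore at nearby points of $\Omega$. \qed

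\subsection{Proof of Corollary \ref{Cor1.5}}

Spherically symmetric functions depend only on $(r,w,L)$, where $w=x\cdot v/r$. Let $\theta\in\mathbb R/\mathbb Z$ be the time since pericenter divided by $T$. Then
\[
dv=\frac\pi{r^2}\,dw\,dL,\qquad dx\,dv=4\pi^2T\,d\theta\,dE\,dL,\qquad \mathcal D=\frac1T\,\partial_\theta.
\]
Put $\omega=2\pi/T$. By Theorem \ref{Thm1.2} (ii), there are constants $\omega^*$ and $c$ such that
\begin{equation}\label{6.1}
0<\omega_*\le\omega\le\omega^*,\qquad -\partial_E\omega\ge c>0\qquad\text{on }\overline\Omega.
\end{equation}

(i) Let $F_j,G_j$ be the Fourier coefficients in $\theta$. The inner integral in the statement equals
\[
\sum_{j\ne0}\int_\Omega e^{-ij\omega t}F_jG_{-j}\,4\pi^2T\,dE\,dL.
\]
For fixed $j$ and $L$, \eqref{6.1} allows us to replace the variable $E$ by $\lambda=j\omega(E,L)$. The sum becomes $\int_{\mathbb R}e^{-i\lambda t}\nu_{F,G}(\lambda)\,d\lambda$, where
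\[
\nu_{F,G}(\lambda)=\sum_{j\neq0}\int_{\{j\omega=\lambda\}}\frac{4\pi^2T\,F_jG_{-j}}{|j\,\partial_E\omega|}\,dL.
\]
Since $F$ and $G$ are real, the Cauchy--Schwarz inequality gives $|\nu_{F,G}|^2\le\nu_{F,F}\,\nu_{G,G}$. Parseval's identity gives $\int\nu_{F,F}\,d\lambda\le\|F\|_{L^2}^2$. Only the integers $j$ between $\lambda/\omega^*$ and $\lambda/\omega_*$ contribute to $\nu_{G,G}(\lambda)$, and the sum of $1/|j|$ over them is at most $1+\log(\omega^*/\omega_*)$. As $L$ is bounded on $\Omega$, \eqref{6.1} yields $\nu_{G,G}\le C\|G\|_{L^\infty}^2$ almost everywhere. Plancherel's theorem in $t$ now proves (i).

(ii) Write $\varphi'$ for $\varphi'(E_0-E)$, and $\|\cdot\|$ for the norm with weight $1/\varphi'$. Since $\int w^2\varphi'\,dv=\rho$ is bounded, the second term in \eqref{1.5} is a bounded form. So \eqref{1.5} is closed and bounded below on the domain of $\mathcal D$.

A function in this domain which is odd in $v$ has an expansion $F=\sum_{j\ge1}F_j(E,L)\sin2\pi j\theta$. Define
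\[
\|F\|_*^2=\|\mathcal DF\|^2-\omega_*^2\|F\|^2=2\pi^2\sum_{j\ge1}\int_\Omega(j^2\omega^2-\omega_*^2)\,|F_j|^2\,\frac T{\varphi'}\,dE\,dL.
\]
By \eqref{6.1}, we have $\omega(E,L)-\omega_*\ge\omega(E,L)-\omega(E_0,L)\ge c(E_0-E)$. Hence $\|\cdot\|_*$ is an inner product norm, and
\[
\sum_{j\ge1}\frac1{j^2\omega^2-\omega_*^2}\le\frac C{E_0-E}.
\]

Let $\Omega_r\subset\Omega$ be the set of orbits passing through the radius $r$, and let $\theta_r\in[0,\frac12]$ be the phase at which they do so. Then
\[
\mathsf j_F(r)=\frac{2\pi}{r^2}\int_{\Omega_r}\sum_{j\ge1}F_j\sin(2\pi j\theta_r)\,dE\,dL.
\]
On $\Omega_r$ we have $L\le2r^2y_0$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{6.2}
|\mathsf j_F(r)|^2\le\frac C{r^2}\,\|F\|_*^2\int_0^{y_0}\frac{\varphi'(\eta)}\eta\,d\eta=:\frac{C_1}{r^2}\,\|F\|_*^2.
\end{equation}

Let $F^{(1)},\dots,F^{(\kappa)}$ belong to the spectral subspace of $\mathcal A$ for $(-\infty,\omega_*^2)$, and be orthonormal for $\|\cdot\|_*$. By \eqref{1.5}, each of them satisfies $1\le4\pi\int|\mathsf j_{F^{(i)}}|^2dx$. By \eqref{6.2} and Bessel's inequality, $\sum_i|\mathsf j_{F^{(i)}}(r)|^2\le C_1/r^2$. Integrating over $\{|x|<R\}$, we obtain $\kappa\le16\pi^2C_1R$. So this spectral subspace is finite-dimensional, which proves (ii). \qed

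\begin{thebibliography}{99}

\bibitem{And} B. Andrews, \emph{Classification of limiting shapes for isotropic curve flows}, J. Amer. Math. Soc. \textbf{16} (2003), 443--459.

\bibitem{BFH} J. Batt, W. Faltenbacher and E. Horst, \emph{Stationary spherically symmetric models in stellar dynamics}, Arch. Ration. Mech. Anal. \textbf{93} (1986), 159--183.

\bibitem{BT} J. Binney and S. Tremaine, \emph{Galactic Dynamics}, 2nd ed., Princeton University Press, 2008.

\bibitem{CL} S. Chaturvedi and J. Luk, \emph{Linear and nonlinear phase mixing for the gravitational Vlasov--Poisson system under an external Kepler potential}, arXiv preprint, 2024.

\bibitem{Chi} C. Chicone, \emph{The monotonicity of the period function for planar Hamiltonian vector fields}, J. Differential Equations \textbf{69} (1987), 310--321.

\bibitem{HRSS} M. Had\v zi\'c, G. Rein, M. Schrecker and C. Straub, \emph{Damping versus oscillations for a gravitational Vlasov--Poisson system}, Arch. Ration. Mech. Anal. \textbf{249} (2025).

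\bibitem{HRS} M. Had\v zi\'c, G. Rein and C. Straub, \emph{On the existence of linearly oscillating galaxies}, Arch. Ration. Mech. Anal. \textbf{243} (2022), 611--696.

\bibitem{HS} M. Had\v zi\'c and M. Schrecker, \emph{On quantitative linear gravitational relaxation}, arXiv preprint, 2025.

\bibitem{Hen} M. H\'enon, \emph{L'amas isochrone I}, Ann. Astrophys. \textbf{22} (1959), 126--139.

\bibitem{Kun} M. Kunze, \emph{A Birman--Schwinger Principle in Galactic Dynamics}, Progress in Mathematical Physics, vol. 77, Birkh\"auser, 2021.

\bibitem{LW} H. Li and Y. Wan, \emph{Classification of solutions to the isotropic horospherical $p$-Minkowski problem in hyperbolic plane}, arXiv preprint, 2024.

\bibitem{MRV} M. Moreno, P. Rioseco and H. Van Den Bosch, \emph{Spectrum of the linearized Vlasov--Poisson equation around steady states from galactic dynamics}, arXiv preprint, 2023.

\bibitem{RR} T. Ramming and G. Rein, \emph{Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the nonrelativistic and relativistic case---a simple proof for finite extension}, SIAM J. Math. Anal. \textbf{45} (2013), 900--914.

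\bibitem{RS} P. Rioseco and O. Sarbach, \emph{Phase space mixing in an external gravitational central potential}, Classical Quantum Gravity \textbf{37} (2020), 195027.

\bibitem{Sch} R. Schaaf, \emph{A class of Hamiltonian systems with increasing periods}, J. Reine Angew. Math. \textbf{363} (1985), 96--109.

\bibitem{Str} C. Straub, \emph{Numerical experiments on stationary, oscillating, and damped spherical galaxy models}, Phys. D \textbf{470} (2024).

\end{thebibliography}

\end{document}
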